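\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\Kb}{\overline K}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\ur}{\mathrm{ur}}
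\newcommand{\gp}{\mathrm{gp}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\pdiv}{p\text{-}\mathrm{div}}
\newcommand{\Gml}{\mathbb G_{\mathrm m,\log}}
\newcommand{\Ap}{A\langle p^\infty\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\im}{Im}

\title[Rigid analytic 1-motives and conjugate uniformization via Kummer theory]
{Reduction of rigid analytic 1-motives and conjugate uniformization via Kummer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the main theorems of Nguyen-Dang, Shen and Zhao on
abeloid varieties over a $p$-adic field. These are the description of good and
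semi-stable rigid analytic 1-motives by formal and log formal 1-motives, the
N\'eron--Ogg--Shafarevich criteria, and the conjugate uniformization. We work
with Kummer cocycles of points, and we descend smooth models by evaluating
functions at torsion points. The existence of formal N\'eron models, log
$p$-divisible groups and the Fargues--Fontaine curve are not needed. We also
identify the image of the integration map in terms of the Bloch--Kato group
$H^1_e$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a $p$-adic field, that is, a complete discretely valued extension of
$\Q_p$ whose residue field is perfect. An abeloid variety over $K$ is a
connected rigid analytic group which is smooth and proper. Nguyen-Dang, Shen and
Zhao have recently described the degeneration of these groups by means of
1-motives \cite[Theorems 1.2 and 1.3]{NSZ26}, and their rational points by means
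of an integration map \cite[Theorem 1.4]{NSZ26}. In this paper we give short
proofs of these three theorems, in the same generality. No result of
\cite{NSZ26} is used.

\subsection{Background and motivation}
The reduction type of an abelian variety can be read off from its Tate modules.
For $\ell\ne p$ this is due to Serre--Tate \cite{ST68} and Grothendieck. For
$\ell=p$ it is due to Fontaine \cite{Fon79}, Coleman--Iovita \cite{CI99} and
Breuil. Raynaud \cite{Ray94} described the degeneration of algebraic 1-motives
by a monodromy pairing. L\"utkebohmert's uniformization theorem \cite{Lut95}
makes these questions accessible for abeloid varieties.

The Tate module also controls rational points. Starting from an observation of
Fontaine \cite[\S1.1]{Fon03}, Iovita--Morrow--Zaharescu \cite{IMZ22} mapped the
points of an abelian variety with good reduction to a quotient of
$\Lie(A)\otimes C(1)$. Howe--Morrow--Wear \cite{HMW24} recovered this map from
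Kummer extensions of $p$-divisible groups and named it the conjugate
uniformization. The extension to arbitrary abeloid varieties in \cite{NSZ26}
builds on work of Fargues \cite{Far19} and Gerth \cite{Ger26}.

\subsection{Rigid analytic 1-motives}
A rigid analytic 1-motive is a complex $M=[Y\to G]$, where $Y$ is a lattice and
$G$ is an extension of an abeloid variety by a torus. Its reduction types are
recalled in Definition \ref{def:red}. The next two theorems together are
\cite[Theorems 1.2 and 1.3]{NSZ26}.

\begin{theorem}[Theorem \ref{thm:NOS}]\label{intro:NOS}
Let $M$ be a rigid analytic 1-motive over $K$, and let $\ell\ne p$ be a prime.
\begin{enumerate}
\item $M$ has good reduction $\Leftrightarrow$ $T_\ell(M)$ is unramified
$\Leftrightarrow$ $T_p(M)$ is crystalline.
\item $M$ has semi-stable reduction $\Leftrightarrow$ $T_\ell(M)$ is semi-stable
$\Leftrightarrow$ $T_p(M)$ is semi-stable.
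\end{enumerate}
\end{theorem}

\begin{theorem}[Theorem \ref{thm:equiv}]\label{intro:equiv}
The generic fiber functor is an equivalence
\begin{enumerate}
\item from formal 1-motives over $\cO_K$ to rigid analytic 1-motives with good
reduction;
\item from log formal 1-motives over $\cO_K$ to strict rigid analytic 1-motives
with semi-stable reduction.
\end{enumerate}
The second equivalence respects monodromy pairings and the decompositions
attached to a uniformizer.
\end{theorem}

In \cite{NSZ26}, the proof of Theorem \ref{intro:NOS} constructs the monodromy
pairing through biextensions, computes the monodromy operator on $D_\st$, and
analyzes the special fiber of the formal N\'eron model. It also uses log
$p$-divisible groups, through \cite{BWZ23}. We replace these steps by two
arguments, each of which treats all primes at once.
\begin{itemize}
\item A point of a semi-abeloid variety with good reduction is an integral point
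plus the value of a cocharacter at a uniformizer $\pi$. So the only Kummer class
that has to be computed is that of $\pi$ (Lemma \ref{lem:kummer}).
\item A smooth model over a ramified extension descends as soon as the
prime-to-$p$ torsion is unramified, because integrality of a function can be
tested at these points (Proposition \ref{prop:descent}).
\end{itemize}
For Theorem \ref{intro:equiv}, we observe that a homomorphism out of $\Gml$ is
determined by its value on the coordinate of the log affine line.

Several of the underlying ideas are classical. The strictification of a 1-motive
and the splitting off of powers of $\pi$ are Raynaud's \cite[\S4]{Ray94}; see
\cite{Moh26} for a recent application to semi-stability in the algebraic case.
The action of inertia on the special fiber goes back to \cite{ST68}, and for
$\ell=p$ to \cite[\S7.5]{Fon79}. Testing integrality at unramified points is the
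principle behind the \emph{sch\'emas \'etoff\'es} of Bruhat--Tits
\cite[\S1.7]{BT84}. For the algebraic counterparts of Theorem
\ref{intro:equiv}\,(2), see \cite[\S2]{KKN08} and \cite{Zha19}.

\subsection{Conjugate uniformization of abeloid varieties}
Let $A$ be an abeloid variety, and let $\Ap$ be its open subgroup of
topologically $p$-torsion points. Put $T_A=T_p(A)$. The Hodge--Tate
decomposition gives a map $s_A:T_A\to\Lie(A)\otimes_KC(1)$. The integration map
$I_A$ is the composite
\[
\Ap(K)\xrightarrow{\ \kappa\ }H^1(K,T_A)\xrightarrow{\ \Psi\ }
\bigl(\Lie(A)\otimes_KC(1)\bigr)/s_A(T_A),
\]
where $\kappa$ is the Kummer map and $\Psi$ is recalled in subsection
\ref{ss:int}. The \emph{de Rham locus} is the image under $\Psi$ of the classes
of de Rham extensions. Let $q_A:\Ap\to A^{\mathrm c}$ be the quotient by the
\'etale $p$-divisible subgroup with Tate module $T_A^\et:=\ker(s_A)$. The
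subscript $\pdiv$ denotes the points having a compatible system of rational
$p$-power roots.

\begin{theorem}[Theorem \ref{thm:unif}, Propositions \ref{prop:Adual} and
\ref{prop:fontaine}]\label{intro:unif}
\leavevmode
\begin{enumerate}
\item Suppose $[K:\Q_p]<\infty$, and give the prime-to-$p$ torsion $A[p'](\Kb)$
the discrete topology. Then $A(C)=A[p'](\Kb)\oplus\Ap(C)$ as topological
$\Gamma_K$-modules. In particular, $A(K)=A[p'](K)\oplus\Ap(K)$.
\item The image of $I_A$ lies in the de Rham locus, and
$\ker(I_A)=q_A^{-1}(A^{\mathrm c}(K)_{\pdiv})$. If $T_A^\et=0$, this kernel is
$\Ap(K)_{\pdiv}$.
\item Suppose $T_A^\et=0$. A point $y$ of the de Rham locus determines a unique
extension $H_y$ of $\Q_p/\Z_p$ by $\Ap$ in dualizable $p$-divisible rigid
analytic groups. It lies in $\im(I_A)$ if and only if $H_y$ admits a
rigidification.
\item For every $A$, one has $\im(I_A)=\Psi(H^1_e(K,T_A))$.
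\end{enumerate}
\end{theorem}

Parts (1)--(3) are \cite[Theorem 1.4]{NSZ26}, and part (4) is an addition. In
\cite{NSZ26}, the de Rham property of Kummer classes comes from Gerth's theory of
sheaves on the Fargues--Fontaine curve, and part (1) from Heuer's results on
topological torsion. Here part (1) follows from compactness. The de Rham property
and part (4) follow from one formula for the universal cover, \eqref{eq:cover},
which we read off from Fargues' classification. The same formula settles a
question left open in \cite[\S5.4]{NSZ26}; see Corollary \ref{cor:st}.

The model for this argument is the computation of the Kummer image by Bloch--Kato
\cite[Example 3.10.1]{BK90}; see also \cite{Fon03} and \cite[\S3.2]{Pon20}. The
use of Kummer extensions and of rigidifications is due to \cite{HMW24}.

\subsection{Organization of paper}
Section \ref{s:motives} proves Theorem \ref{intro:NOS}, and section \ref{s:log}
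proves Theorem \ref{intro:equiv}. Section \ref{s:pdiv} computes the Kummer image
of a dualizable $p$-divisible rigid analytic group. Section \ref{s:int} deduces
Theorem \ref{intro:unif}. We do not revisit the complementary material of
\cite{NSZ26}, such as algebraization and log $p$-divisible groups.

\subsection{Notation and conventions}
\begin{itemize}
\item We write $k$ for the residue field of $K$ and $\pi$ for a fixed
uniformizer, and we normalize the valuation by $v(\pi)=1$. We put
$\cS=\Spf\cO_K$, $C=\widehat{\Kb}$ and $\Gamma_K=\Gal(\Kb/K)$. The inertia
subgroup is $I$, with fixed field $K^\ur$.
\item A \emph{lattice} is a free $\Z$-module of finite rank on which $\Gamma_K$
acts through a finite quotient, viewed as an \'etale sheaf. Unramified lattices
are also viewed as sheaves on $\cS$.
\item A \emph{torus} over $K$ is the analytification of an algebraic torus. A
\emph{formal semi-abelian scheme} is an extension of a formal abelian scheme by a
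formal torus. Exact sequences of rigid groups are exact for the flat topology.
\item Let $V$ be a $\Q_\ell$-representation and $P$ a period ring. A class in
$H^1$ with coefficients in $V$ \emph{dies in} $V\otimes P$ if it is represented
by $\sigma\mapsto(\sigma-1)b$ with $b\in V\otimes P$. Counting invariants gives
the following fact.
\begin{enumerate}
\item[$(*)$] If $V$ is $P$-admissible, an extension of $\Q_\ell^r$ by $V$ is
$P$-admissible if and only if its $r$ extension classes die in $V\otimes P$.
\end{enumerate}
\end{itemize}

\section{Abeloid varieties and rigid analytic 1-motives}\label{s:motives}

In this section we recall the structure theory of abeloid varieties and prove the
N\'eron--Ogg--Shafarevich criteria.

\subsection{Semi-abeloid varieties and the valuation map}
Let $0\to\cT\to\cG\to\cB\to0$ be a formal semi-abelian scheme over $\cS$. Let $X$
be the character lattice of $\cT$, and $T$ the torus over $K$ with the same
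characters. We write $\GF(\cG)$ for the pushout of $\cG^\rig$ along
$\cT^\rig\subset T$. For $G=\GF(\cG)$, the valuation on $T$ gives an exact
sequence
\begin{equation}\label{eq:nu}
0\to\cG^\rig(\Kb)\to G(\Kb)\xrightarrow{\ \nu\ }\Hom(X,\Q)\to0 .
\end{equation}
If $K'/K$ is finite unramified and splits $X$, then $\cG(\cO_{K'})$ surjects onto
$\cB(\cO_{K'})=\cB^\rig(K')$. Hence
\begin{equation}\label{eq:split}
G(K')=\cG(\cO_{K'})\oplus\{\lambda(\pi):\lambda\in\Hom(X,\Z)\},
\qquad \nu(\lambda(\pi))=\lambda .
\end{equation}

An abeloid variety has \emph{good reduction} if it is the generic fiber of a
formal abelian scheme. We use four known results from rigid geometry.
\begin{enumerate}
\item[(R1)] If $\mathcal Z$ is smooth over $\cS$, every morphism
$\mathcal Z^\rig\to\cG^\rig$ extends uniquely to $\mathcal Z\to\cG$
\cite[Criterion 1.4]{BS95}.
\item[(R2)] Extensions of $\cB$ by $\cT$, and extensions of $\cB^\rig$ by $T$,
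are both classified by homomorphisms $X\to\cB^\vee$. Thus every extension of
$\cB^\rig$ by $T$ has the form $\GF(\cG)$. See \cite{BL91} and
\cite[Chapter 6]{Lut16}.
\item[(R3)] On a split torus, every line bundle is trivial and every invertible
function is a constant times a character \cite[Theorem 6.3.3]{FvdP04}.
\item[(R4)] An abeloid variety $A$ has \emph{Raynaud data}
\[
0\to\Lambda\to E\to A\to0,\qquad 0\to S_A\to E\to B\to0 .
\]
Here $\Lambda$ is a lattice, $S_A$ is a torus with character lattice $X_A$, and
$B$ is an abeloid variety. Over a finite Galois extension, $B$ has good
reduction, $E$ has the form $\GF(\cE)$, and $\nu$ induces
$\Lambda\otimes\Q\cong\Hom(X_A,\Q)$. If $A$ has potentially good reduction, then
$A=E=B$.
\end{enumerate}
Over a finite extension, (R4) is L\"utkebohmert's theorem
\cite[Theorem II]{Lut95}. The data are canonical and so descend to $K$, as in
\cite[Theorem 1.2]{BX96}. They are needed already to define semi-stable
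reduction.

\begin{lemma}\label{lem:hom}
The map $\GF:\Hom(\cG_1,\cG_2)\to\Hom(\GF(\cG_1),\GF(\cG_2))$ is bijective. In
particular, every homomorphism $\GF(\cG_1)\to\GF(\cG_2)$ is compatible with $\nu$.
\end{lemma}

\begin{proof}
The map is defined because a homomorphism $\cG_1\to\cG_2$ preserves the tori. It
is injective by the uniqueness in (R1).

Let $f:\GF(\cG_1)\to\GF(\cG_2)$ be given. Over a splitting field and locally on
the abelian quotient of $\cG_2$, the map $\nu$ is given by valuations of
invertible functions. So $\nu\circ f$ is bounded on the quasi-compact group
$\cG_1^\rig$. A bounded subgroup of a $\Q$-vector space is zero, hence
$f(\cG_1^\rig)\subset\cG_2^\rig$. By (R1), this restriction comes from a
homomorphism $f_0:\cG_1\to\cG_2$. Now $f-\GF(f_0)$ vanishes on an open subgroup
of a smooth connected group, so it is zero.
\end{proof}

\subsection{Rigid analytic 1-motives}
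A \emph{rigid analytic 1-motive} is a complex $M=[Y\xrightarrow{u}G]$, where $Y$
is a lattice and $G$ is an extension of an abeloid variety $A$ by a torus $T$.
Morphisms are morphisms of complexes. Let $X$ be the character lattice of $T$,
and keep the notation of (R4) for $A$.

\begin{definition}[{\cite[\S2.2]{NSZ26}}]\label{def:red}
\leavevmode
\begin{enumerate}
\item $M$ is \emph{strict} if $A$ has potentially good reduction.
\item $M$ has \emph{semi-stable reduction} if $Y$, $X$, $\Lambda$ and $X_A$ are
unramified and $B$ has good reduction.
\item $M$ has \emph{good reduction} if $Y$ and $X$ are unramified, $A$ has good
reduction, and $u$ comes from a map $Y\to\cG$, where $G=\GF(\cG)$ as in (R2). By
\eqref{eq:split}, the last condition says that $\nu\circ u=0$.
\end{enumerate}
\end{definition}

Following Raynaud, put $G'=G\times_AE$ and $Y'=Y\times_GG'$. The complex
$M'=[Y'\xrightarrow{u'}G']$ is quasi-isomorphic to $M$. The group $G'$ is an
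extension of $B$ by a group $T'$, which is an extension of $S_A$ by $T$.

The group $T'$ is a torus. Indeed, over a splitting field, (R3) provides a
section $j:S_A\to T'$ with $j(1)=1$. The map $(a,b)\mapsto j(ab)j(a)^{-1}j(b)^{-1}$
has monomial coordinates and is trivial on both axes. So it is trivial, and $T'$
is a split torus over that field. Its descent datum is monomial, again by (R3).

Let $X'$ be the character lattice of $T'$. There are exact sequences
\[
0\to\Lambda\to Y'\to Y\to0,\qquad 0\to X_A\to X'\to X\to0 .
\]
An extension of unramified lattices is unramified, since $I$ acts on it
unipotently through a finite group. Therefore
\begin{equation}\label{eq:sst}
\begin{gathered}
M\text{ has semi-stable reduction}\\
\Longleftrightarrow\quad
Y'\text{ and }X'\text{ are unramified and }B\text{ has good reduction.}
\end{gathered}
\end{equation}

\subsection{$\ell$-adic realizations}
Let $\ell$ be any prime. The Tate module is
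\begin{equation}\label{eq:tate}
T_\ell(M)=\varprojlim_n\
\frac{\{(y,g)\in Y\times G(\Kb):u(y)=\ell^ng\}}{\{(\ell^ny,u(y)):y\in Y\}},
\end{equation}
and we put $V_\ell(M)=T_\ell(M)\otimes\Q_\ell$. The $n$-th term is
$H^{-1}(M(\Kb)\otimes^L\Z/\ell^n)$, so $V_\ell(M)=V_\ell(M')$. As $G(\Kb)$ is
divisible, there is an exact sequence
\begin{equation}\label{eq:weight}
0\to V_\ell(G)\to V_\ell(M)\to Y\otimes\Q_\ell\to0 .
\end{equation}
For $x\in G(K^\ur)$, choose a compatible system $\tilde x$ of $\ell$-power roots
of $x$. Let $\kappa(x)\in H^1(I,V_\ell(G))$ be the class of
$\sigma\mapsto(\sigma-1)\tilde x$. If $Y$ is unramified, \eqref{eq:tate} shows
that the extension class of \eqref{eq:weight} at $y\in Y$ is $\kappa(u(y))$.

Put $P=\Q_\ell$ if $\ell\ne p$, and $P=B_\cris$ if $\ell=p$. Put $F=P^I$. We call
a representation $V$ \emph{good} if $\dim_F(V\otimes P)^I=\dim V$. This means
unramified if $\ell\neq p$, and crystalline if $\ell=p$. For $\ell\ne p$,
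\emph{semi-stable} means that $I$ acts unipotently, or equivalently that the
semisimplification is unramified. We use the following standard facts
\cite{Fon82,Fon94}.
\begin{enumerate}
\item[(P1)] Being good or semi-stable depends only on the action of $I$, and is
preserved by subquotients, duals and Tate twists. Good representations are
semi-stable. If $V$ is good, then $V\otimes P=(V\otimes P)^I\otimes_FP$.
\item[(P2)] Let $L/K$ be finite with inertia group $I_L$, and let $\cH$ be an
$\ell$-divisible group over $\cO_L$. Then $V_\ell(\cH)$ is good. The space
$(V_\ell(\cH)^\vee\otimes P)^{I_L}$ is $V_\ell(\cH_{\bar k})^\vee$ if $\ell\ne p$,
and the Dieudonn\'e isocrystal of $\cH_{\bar k}$ if $\ell=p$. These
identifications are functorial in the pair $(L,\cH)$.
\item[(P3)] The Kummer class $\kappa(\pi)\in H^1(I,\Q_\ell(1))$ does not die in
$P(1)$. If $\ell=p$, it dies in $B_\st(1)$.
\end{enumerate}

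\begin{lemma}\label{lem:kummer}
Let $G=\GF(\cG)$ and $x\in G(K^\ur)$. Then $V_\ell(G)$ is good, and $\kappa(x)$
dies in $V_\ell(G)\otimes P$ if and only if $\nu(x)=0$. If $\ell=p$, then
$\kappa(x)$ always dies in $V_p(G)\otimes B_\st$.
\end{lemma}

\begin{proof}
After a finite unramified extension we may assume that $X$ is split and
$x\in G(K)$. By \eqref{eq:split}, we have $x=x_0+\lambda(\pi)$ with
$x_0\in\cG(\cO_K)$ and $\lambda=\nu(x)$. Thus
\[
\kappa(x)=\kappa(x_0)+\lambda_*\kappa(\pi).
\]

Apply the formula \eqref{eq:tate} to the complex of flat sheaves $[\Z\to\cG]$
given by $1\mapsto x_0$. Its $n$-th term is
$\coprod_{0\le a<\ell^n}[\ell^n]^{-1}(ax_0)$, which is finite flat over $\cO_K$.
These groups form an $\ell$-divisible group. Its Tate module is that of
$[\Z\xrightarrow{x_0}G]$, because the last term of \eqref{eq:nu} is uniquely
divisible. By (P2) and $(*)$, the representation $V_\ell(G)$ is good and
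$\kappa(x_0)$ dies in $V_\ell(G)\otimes P$.

The assertion about $B_\st$ now follows from (P3). If $\lambda\ne0$, then
$\lambda_*:\Q_\ell(1)\to V_\ell(G)$ is an injection of good representations. By
(P1), its tensor product with $P$ comes from an injection of $F$-vector spaces,
and so has an $I$-equivariant retraction. Hence $\lambda_*\kappa(\pi)$ does not
die in $V_\ell(G)\otimes P$, by (P3).
\end{proof}

\begin{lemma}\label{lem:inertia}
If $V$ is semi-stable and $L/K$ is finite Galois, then $I$ acts trivially on
$(V\otimes P)^{I_L}$. In particular, a lattice $Y$ with $Y\otimes\Q_\ell$
semi-stable is unramified.
\end{lemma}

\begin{proof}
For $\ell\ne p$, the action is unipotent and factors through a finite group. For
$\ell=p$, we have $B_\st^{I_L}=F$, so $(V\otimes B_\st)^{I_L}$ has dimension at
most $\dim V$ over $F$. It therefore equals its subspace $(V\otimes B_\st)^I$.
For the last assertion, take $L$ splitting $Y$.
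\end{proof}

\subsection{Descent of good reduction}

\begin{proposition}\label{prop:descent}
Let $B$ be an abeloid variety with potentially good reduction. If $V_\ell(B)$ is
semi-stable for some prime $\ell$, then $B$ has good reduction.
\end{proposition}

\begin{proof}
Choose a finite Galois extension $L/K$ and a formal abelian scheme $\cB$ over
$\cO_L$ with $\cB^\rig=B_L$. Let $\Delta=\Gal(L/K)$, let $\Delta_0$ be its
inertia subgroup, and put $K'=L^{\Delta_0}$. By (R1), the semilinear action of
$\Delta$ on $B_L$ extends to $\cB$, compatibly with the group law.

\emph{Step 1: the prime-to-$p$ torsion is unramified.} The group $I$ acts through
$\Delta_0$ on the abelian variety $\cB_{\bar k}$. By the functoriality in (P2),
the induced action on its dual $\ell$-adic Tate module (its Dieudonn\'e
isocrystal, if $\ell=p$) is the action on $(V_\ell(B)^\vee\otimes P)^{I_L}$. This
is trivial by Lemma \ref{lem:inertia}. Endomorphisms of an abelian variety act
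faithfully on these spaces, so $I$ acts trivially on $\cB_{\bar k}$.

Let $\Sigma\subset B(\Kb)$ be the prime-to-$p$ torsion. Reduction maps $\Sigma$
bijectively and $I$-equivariantly onto the prime-to-$p$ torsion of $\cB(\bar k)$.
Hence $I$ fixes $\Sigma$ pointwise, and the reduction of $\Sigma$ is Zariski
dense.

\emph{Step 2: functions descend.} Let $\Spf R\subset\cB$ be a $\Delta$-stable
affine open. We claim that
\begin{equation}\label{eq:desc}
R=R^\Delta\otimes_{\cO_K}\cO_L .
\end{equation}
Let $\varpi$ be a uniformizer of $L$ and $e=[L:K']$. By Galois descent for vector
spaces, each $f\in R$ is uniquely a sum
\[
f=f_0+\varpi f_1+\dots+\varpi^{e-1}f_{e-1},\qquad f_i\in R[1/\pi]^{\Delta_0}.
\]
Let $x\in\Sigma$ reduce into $\Spec R/\varpi$. As $I$ fixes both $x$ and $f_i$, we
have $f_i(x)\in K^\ur$. The nonzero terms $\varpi^if_i(x)$ therefore have
distinct valuations modulo $\Z$. Their sum $f(x)$ is integral, so each term is
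integral. Since $v(f_i(x))\ge -i/e>-1$, each $f_i(x)$ is integral.

Suppose $f_i\notin R$, and write $f_i=\varpi^{-m}g$ with $m>0$ and
$g\in R\setminus\varpi R$. Then the image of $g$ in the reduced ring $R/\varpi$
vanishes at the reductions of all these $x$. They are dense, so $g\in\varpi R$, a
contradiction. Thus $R=R^{\Delta_0}\otimes_{\cO_{K'}}\cO_L$. Galois descent along
the \'etale extension $\cO_{K'}/\cO_K$ now gives \eqref{eq:desc}.

\emph{Step 3: gluing.} The special fiber of $\cB$ is projective, so $\cB$ is
covered by $\Delta$-stable affine opens. The $\Spf R^\Delta$ glue to the quotient
$\cB_0=\cB/\Delta$, and $\cB_0\otimes_{\cO_K}\cO_L=\cB$ by \eqref{eq:desc}.
Modulo each power of $\pi$, faithfully flat descent shows that $\cB_0$ is smooth
and proper with geometrically connected fiber. The group law is
$\Delta$-equivariant, so it descends. So does the isomorphism $\cB^\rig=B_L$,
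which gives $\cB_0^\rig=B$.
\end{proof}

\subsection{The N\'eron--Ogg--Shafarevich criteria}

\begin{theorem}\label{thm:NOS}
Let $M$ be a rigid analytic 1-motive and $\ell$ any prime. Then $M$ has
semi-stable (resp.\ good) reduction if and only if $V_\ell(M)$ is semi-stable
(resp.\ good).
\end{theorem}

\begin{proof}
Suppose $M$ has semi-stable reduction. By \eqref{eq:sst} and (R2), the lattice
$Y'$ is unramified and $G'=\GF(\cG')$ for some $\cG'$. So $V_\ell(M)=V_\ell(M')$
is an extension of an unramified representation by a good one, with classes
$\kappa(u'(y))$. For $\ell\ne p$, such an extension is semi-stable. For $\ell=p$,
it is semi-stable by Lemma \ref{lem:kummer} and $(*)$.

Conversely, suppose $V_\ell(M)$ is semi-stable. Then so are its subquotients
$Y'\otimes\Q_\ell$, $\Hom(X',\Q_\ell(1))$ and $V_\ell(B)$. Lemma
\ref{lem:inertia} shows that $Y'$ and $X'$ are unramified, and Proposition
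\ref{prop:descent} shows that $B$ has good reduction. Now apply \eqref{eq:sst}.

If $M$ has good reduction, then $\nu\circ u=0$. So $V_\ell(M)$ is good by Lemma
\ref{lem:kummer} and $(*)$.

Finally, suppose $V_\ell(M)$ is good. Then $M$ has semi-stable reduction, as just
shown. Lemma \ref{lem:kummer} and $(*)$, applied to $M'$, give $\nu\circ u'=0$.
The composite $\Lambda\subset Y'\to G'\to E$ is the given inclusion, so $\nu$
vanishes on $\Lambda\subset E$ by Lemma \ref{lem:hom}. By (R4), this forces
$\Lambda=0$ and $X_A=0$. Hence $A=B$ and $M=M'$, and $M$ has good reduction.
\end{proof}

Every $M$ acquires semi-stable reduction over a finite extension. Therefore
$V_p(M)$ is always potentially semi-stable, and in particular de Rham.

\begin{remark}
Once (R4) is granted, the hypothesis $\operatorname{char}K=0$ enters this section
and the next only in the case $\ell=p$.
\end{remark}

\section{Formal and log formal 1-motives}\label{s:log}

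In this section we prove Theorem \ref{intro:equiv}. We give $\cS$ its canonical
log structure, and work on the Kummer log flat site of fs log formal schemes adic
over $\cS$. Ordinary formal schemes carry the log structure induced from $\cS$.

\subsection{Logarithmic enlargements}
Let $\Gml$ be the sheaf $U\mapsto\Gamma(U,\cM_U^\gp)$. For a formal semi-abelian
scheme $\cG$, put $\cT_{\log}=\mathcal Hom(X,\Gml)$. Let $\cG_{\log}$ be the
pushout of $\cG$ along $\cT\subset\cT_{\log}$. It is an extension of $\cB$ by
$\cT_{\log}$.

Suppose $X$ is split. Then $\cG\to\cB$ has sections Zariski locally, so a section
of $\cG_{\log}$ is Zariski locally a section of $\cG$ plus a section of
$\cT_{\log}$. The class of the second summand modulo units gives a homomorphism
\[
\nu_{\log}:\cG_{\log}(U)\to\Hom\bigl(X,\Gamma(U,\cM_U^\gp/\cO_U^\times)\bigr),
\]
which is functorial in $U$ and has kernel $\cG(U)$.

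For general $X$, let $K'/K$ be a finite unramified Galois extension splitting
$X$. Since $\Gml(\cO_{K'})=K'^\times$, we get
\begin{equation}\label{eq:points}
\cG_{\log}(\cO_{K'})
=\frac{\cG(\cO_{K'})\oplus\Hom(X,K'^\times)}{\Hom(X,\cO_{K'}^\times)}
=\GF(\cG)(K').
\end{equation}
This identification is Galois equivariant and functorial in $\cG$, and it carries
$\nu_{\log}$ to $\nu$.

The next lemma is the formal version of \cite[Proposition 2.5]{KKN08}. We prove
it directly.

\begin{lemma}\label{lem:loghom}
The map $\Hom(\cG,\cG')\to\Hom(\cG_{\log},\cG'_{\log})$ is bijective.
\end{lemma}

\begin{proof}
Let $\phi:\cG_{\log}\to\cG'_{\log}$ be a homomorphism. It suffices to show that
$\phi(\cG)\subset\cG'$, and that $\phi|_\cG=0$ implies $\phi=0$. Both statements
are \'etale local on $\cS$, so we may assume that the tori are split.

View $\phi|_\cG$ as an element of $\cG'_{\log}(\cG)$. On the connected formal
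scheme $\cG$, the sheaf $\cM^\gp/\cO^\times$ is the constant sheaf $\Z$. So
$\nu_{\log}(\phi|_\cG)$ can be computed on the identity section, where it is
zero. This proves the first statement.

Suppose $\phi|_\cG=0$. As $\cG_{\log}$ is generated by $\cG$ and copies of
$\Gml$, it is enough to show that a homomorphism $\psi:\Gml\to\cG'_{\log}$ which
kills the units is zero. Let $\A=\Spf\cO_K\langle\xi\rangle$, with the log
structure generated by $\pi$ and $\xi$. Any section of $\cM_U$ is the pullback of
$\xi$ along a morphism $U\to\A$, and such sections generate $\cM_U^\gp$ locally.
So it is enough to show that $\psi(\xi)=0$ in $\cG'_{\log}(\A)$.

This element vanishes on the open subset $\A^\circ$ where $\xi$ is a unit. The
restriction $\cB'(\A)\to\cB'(\A^\circ)$ is injective, because $\cB'$ is separated
and $\A^\circ$ is schematically dense modulo each power of $\pi$. The restriction
\[
\Gml(\A)=\cO_K\langle\xi\rangle^\times\times\xi^\Z\times\pi^\Z
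\longrightarrow
\cO_K\langle\xi^{\pm1}\rangle^\times\times\pi^\Z=\Gml(\A^\circ)
\]
is injective too. Hence $\cG'_{\log}(\A)\to\cG'_{\log}(\A^\circ)$ is injective,
and $\psi(\xi)=0$.
\end{proof}

\subsection{The generic fiber functors}
A \emph{formal} (resp.\ \emph{log formal}) \emph{1-motive} is a complex
$[Y\to\cG]$ (resp.\ $[Y\to\cG_{\log}]$), where $Y$ is an unramified lattice. If
$K'$ as above also splits $Y$, then a map from $Y$ to $\cG$, $\cG_{\log}$ or
$\GF(\cG)$ is the same as a Galois equivariant map to its points over $\cO_{K'}$
or $K'$. So \eqref{eq:points} gives
\begin{equation}\label{eq:maps}
\Hom(Y,\cG)\subset\Hom(Y,\cG_{\log})=\Hom(Y,\GF(\cG)),
\end{equation}
functorially in $Y$ and $\cG$. The \emph{generic fiber} of a formal or log formal
1-motive is the resulting complex $[Y\to\GF(\cG)]$.

The monodromy pairing $\mu:Y\times X\to\Z$ is $\nu_{\log}\circ u$ on the log side
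and $\nu\circ u$ on the rigid side. The latter agrees with Raynaud's definition
by the Poincar\'e biextension. Indeed, the Poincar\'e torsor attached to
$(y,\chi)$ is the fiber of the pushout $\chi_*G$ through the image of $u(y)$, with
integral structure $\chi_*\cG$. Raynaud takes the valuation of its trivialization
by $u(y)$, and this is $\nu(u(y))(\chi)$. On either side, the decomposition
attached to $\pi$ is $u=u^1+u^2$, where $u^2(y)\in\Hom(X,K'^\times)$ is
$\chi\mapsto\pi^{\mu(y,\chi)}$.

\begin{theorem}\label{thm:equiv}
The generic fiber functor identifies formal 1-motives with rigid analytic
1-motives having good reduction. It identifies log formal 1-motives with strict
rigid analytic 1-motives having semi-stable reduction, compatibly with $\mu$ and
with $u=u^1+u^2$.
\end{theorem}

\begin{proof}
Lemmas \ref{lem:hom} and \ref{lem:loghom} identify the homomorphisms between the
terms of degree $0$ in the three categories. By \eqref{eq:maps}, the condition of
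being a morphism of complexes is the same in all three. So both functors are
fully faithful.

The essential image of the first is given by Definition \ref{def:red}\,(3). By
(R4), a 1-motive $[Y\to G]$ is strict with semi-stable reduction exactly when $Y$
and $X$ are unramified and $A$ has good reduction. By (R2) and \eqref{eq:maps},
these are exactly the generic fibers of log formal 1-motives. Finally,
\eqref{eq:points} matches $\nu_{\log}$ with $\nu$ and is the identity on
$\Hom(X,K'^\times)$. So it matches $\mu$, $u^2$ and $u^1$.
\end{proof}

\section{$p$-divisible rigid analytic groups}\label{s:pdiv}

In this section we describe the universal cover of a $p$-divisible rigid analytic
group by period rings, and deduce the image of its Kummer map. From now on $T$
denotes a Tate module.

\subsection{Classification}
A \emph{$p$-divisible rigid analytic group} is a commutative rigid group $H$ over
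$K$ on which $[p]$ is finite, surjective and topologically nilpotent. Its groups
of points are topological $\Z_p$-modules. Put
\[
T=T_p(H),\qquad V=T\otimes\Q_p,\qquad W=\Lie(H),\qquad W_C=W\otimes_KC .
\]

\begin{theorem}[{Fargues \cite{Far19}; see also \cite[\S1]{Far23}}]\label{thm:fargues}
The category of such groups is equivalent to the category of triples $(T,W,f)$,
where $T$ is a continuous representation of $\Gamma_K$ on a finite free
$\Z_p$-module, $W$ is a finite-dimensional $K$-vector space, and
$f:W_C\to T\otimes C(-1)$ is $C$-linear and equivariant. A sequence of groups is
short exact if and only if it is so on $T$ and on $W$. Equivariantly,
\[
H(C)=\{(z,w)\in\bigl(T(-1)\otimes_{\Z_p}(1+\mathfrak m_C)\bigr)\times W_C:
\ \log z=f(w)\},
\]
with torsion subgroup $T(-1)\otimes\mu_{p^\infty}=T\otimes\Q_p/\Z_p$. For the
generic fiber of a formal $p$-divisible group, $f$ is Tate's map.
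\end{theorem}

By \cite[\S4]{Tat67}, Tate's map is injective and its cokernel is a direct sum of
copies of $C(-1)$. A group $H$ for which $f$ has these two properties is called
\emph{dualizable} \cite{Ger26}. Recall also from \cite{Tat67} that
$H^0(K,C)=K$, and that $H^0(K,C(i))=H^1(K,C(i))=0$ for $i\ne0$. So a dualizable
$H$ has a unique equivariant decomposition
\begin{equation}\label{eq:HT}
T\otimes C=W_C(1)\oplus N,\qquad N\cong C^h .
\end{equation}
We write $s:T\to W_C(1)$ for the projection.

We shall use the following criterion.
\begin{enumerate}
\item[$(**)$] Suppose $V$ is Hodge--Tate, $f$ is injective, and
$\operatorname{coker}f$ is a successive extension of copies of $C(-1)$ under some
open subgroup of $\Gamma_K$. Then $H$ is dualizable.
\end{enumerate}
Indeed, $\operatorname{coker}f$ is a quotient of a direct sum of twists $C(i)$,
hence is such a sum itself, and only $i=-1$ can occur.

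\subsection{The universal cover and the Kummer map}
Put $\widetilde H=\varprojlim_{[p]}H$. There is an exact sequence
\[
0\to T\to\widetilde H(C)\to H(C)\to0 ,
\]
and $H(C)^{\Gamma_K}=H(K)$. The Kummer map $\kappa:H(K)\to H^1(K,T)$ sends $x$ to
the class of $\sigma\mapsto(\sigma-1)\tilde x$, for any lift
$\tilde x\in\widetilde H(C)$. Two facts are immediate from this definition.
\begin{enumerate}
\item[(K1)] $\kappa(x)=0$ if and only if $x$ has an invariant lift, that is,
$x\in H(K)_{\pdiv}$.
\item[(K2)] The class of a cocycle $c$ lies in $\im(\kappa)$ if and only if there
is $\tilde x\in\widetilde H(C)$ with $c(\sigma)=(\sigma-1)\tilde x$ for all
$\sigma$.
\end{enumerate}

Let $B_e=B_\cris^{\varphi=1}$ and $B_e^{\le1}=B_e\cap t^{-1}B_\dR^+$. Fontaine's
map $z\mapsto\log[z]$ is an equivariant isomorphism
\[
\varprojlim_{z\mapsto z^p}(1+\mathfrak m_C)\xrightarrow{\ \sim\ }
(B_\cris^+)^{\varphi=p}=t\,B_e^{\le1}.
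\]
It sends $\Z_p(1)$ onto $\Z_pt$ and satisfies $\theta(\log[z])=\log z_0$; see
\cite[\S1.3]{CF00}. Passing to the inverse limit in Theorem \ref{thm:fargues}
therefore gives
\begin{equation}\label{eq:cover}
\widetilde H(C)=\{(b,w)\in(V\otimes B_e^{\le1})\times W_C:\ \bar b=f(w)\}.
\end{equation}
Here $\bar b$ is the image of $b$ in
$V\otimes t^{-1}B_\dR^+/B_\dR^+=V\otimes C(-1)$, and $\tau\in T$ corresponds to
$(\tau\otimes1,0)$.

Following \cite{BK90}, let $H^1_e(K,T)$ be the group of classes that die in
$V\otimes B_e$.

\begin{proposition}\label{prop:image}
We have $\im(\kappa)\subset H^1_e(K,T)$, with equality if $H$ is dualizable.
\end{proposition}

\begin{proof}
If $\tilde x=(b,w)$ lifts a rational point, its Kummer cocycle is
$\sigma\mapsto(\sigma-1)b$. This proves the inclusion.

Let $H$ be dualizable, and let $c(\sigma)=(\sigma-1)b$ be a cocycle with values
in $T$, where $b\in V\otimes B_e$. The class of $b$ modulo $V\otimes B_\dR^+$ is
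invariant. By \eqref{eq:HT}, the invariants of $V\otimes C(-i)$ are zero for
$i\ge2$ and are $f(W)$ for $i=1$. Looking at the leading term of $b$, we find
that $b\in V\otimes B_e^{\le1}$ and $\bar b=f(w)$ for some $w\in W$. Then
$\tilde x=(b,w)$ lies in $\widetilde H(C)$ and $(\sigma-1)\tilde x=c(\sigma)$. Now
apply (K2).
\end{proof}

Since $B_e\subset B_\cris\subset B_\st\subset B_\dR$, the fact $(*)$ gives the
following. The semi-stable case is the question raised in a footnote to
\cite[\S5.4]{NSZ26}.

\begin{corollary}\label{cor:st}
If $V$ is de Rham (resp.\ semi-stable, crystalline), then so is the extension of
$\Q_p$ by $V$ with class $\kappa(x)$, for every $x\in H(K)$. \qed
\end{corollary}

\subsection{Extensions and rigidifications}
For $e\in H^1(K,T)$, let $0\to T\to T_e\to\Z_p\to0$ be the corresponding
extension. Let $H_e$ be the group with triple $(T_e,W,f)$. By Theorem
\ref{thm:fargues}, the rule $e\mapsto H_e$ is a bijection from $H^1(K,T)$ to the
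set of isomorphism classes of extensions of $\Q_p/\Z_p$ by $H$. If $H$ is
dualizable and $T_e\otimes\Q_p$ is de Rham, then $H_e$ is dualizable by $(**)$.

A \emph{rigidification} of $H_e$ is a section of the homomorphism of $v$-sheaves
$\widetilde H_e\to\underline{\Q_p}$. The following is the rigid analytic form of
the description of rigidified extensions in \cite[\S4]{HMW24}.

\begin{lemma}\label{lem:rigid}
The extension $H_e$ admits a rigidification if and only if $e\in\im(\kappa)$.
\end{lemma}

\begin{proof}
The value at $1$ of a rigidification is an invariant element of
$\widetilde H_e(C)$ above $1\in\Q_p$. Conversely, let $z=(z_n)$ be such an
element, so that $z_n\in H_e(K)$. Sending $a/p^m$, for $a\in\Z_p$, to
$(az_{n+m})_n$ gives a continuous homomorphism $\Q_p\to\varprojlim H_e(K)$. This
defines a rigidification.

Choose $\tau\in T_e$ above $1$, so that $e$ is the class of
$\sigma\mapsto(\sigma-1)\tau$. The elements of $\widetilde H_e(C)$ above $1$ are
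the $\tau-\tilde x$ with $\tilde x\in\widetilde H(C)$. Such an element is
invariant exactly when $(\sigma-1)\tilde x=(\sigma-1)\tau$ for all $\sigma$. Now
apply (K2).
\end{proof}

\section{Integration maps and the conjugate uniformization}\label{s:int}

In this section we determine the kernel and image of the integration map, and
then specialize to abeloid varieties.

\subsection{Integration maps}\label{ss:int}
Let $H$ be dualizable, and let $c:\Gamma_K\to T$ be a continuous cocycle. Since
$H^0$ and $H^1$ of $W_C(1)$ vanish, there is a unique $a_c\in W_C(1)$ with
\[
(\sigma-1)a_c=s(c(\sigma))\qquad\text{for all }\sigma\in\Gamma_K .
\]
The rule $[c]\mapsto a_c$ defines a homomorphism
$\Psi:H^1(K,T)\to(W_C(1)/s(T))^{\Gamma_K}$. The \emph{integration map} is
$I_H=\Psi\circ\kappa$.

This is the map of \cite[\S5.1]{NSZ26}. There $\kappa(x)$ appears as the class of
the Tate module of the pushout of $\Z_p\subset\Q_p$ along $1\mapsto-x$. In that
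Tate module, $\tilde x+(p^{-n})_n$ lifts $1$ and has coboundary
$(\sigma-1)\tilde x$.

Put $T^\et=\ker(s)$, a saturated subrepresentation of $T$. Let
$q:H\to H^{\mathrm c}$ be the quotient by the \'etale subgroup with triple
$(T^\et,0,0)$. On Tate modules it induces $T\to T/T^\et$. If $V$ is de Rham, let
$H^1_g(K,T)$ be the group of classes $e$ with $T_e\otimes\Q_p$ de Rham. The
Hodge--Tate weights of such an extension lie in $\{0,1\}$. The de Rham locus is
$\Psi(H^1_g(K,T))$.

\begin{theorem}\label{thm:unif}
Let $H$ be a dualizable $p$-divisible rigid analytic group.
\begin{enumerate}
\item $\ker(I_H)=q^{-1}(H^{\mathrm c}(K)_{\pdiv})$ and
$\im(I_H)=\Psi(H^1_e(K,T))$.
\item If $V$ is de Rham, then $\im(I_H)$ lies in the de Rham locus.
\item Suppose that $V$ is de Rham and $T^\et=0$, and let $y$ lie in the de Rham
locus. Up to isomorphism there is a unique extension $H_y$ of $\Q_p/\Z_p$ by $H$
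whose class is sent to $y$ by $\Psi$. It is dualizable, and it admits a
rigidification if and only if $y\in\im(I_H)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\Psi([c])=0$ if and only if $a_c=s(\tau)$ for some $\tau\in T$. By
uniqueness of $a_c$, this says that $c(\sigma)-(\sigma-1)\tau\in T^\et$ for all
$\sigma$. Thus
\begin{equation}\label{eq:kerPsi}
\ker(\Psi)=\ker\bigl(H^1(K,T)\to H^1(K,T/T^\et)\bigr).
\end{equation}
The Kummer map is functorial, so $I_H(x)=0$ if and only if $\kappa(q(x))=0$. The
formula for the kernel follows from (K1) for $H^{\mathrm c}$. The formula for the
image is Proposition \ref{prop:image}, and (2) is Corollary \ref{cor:st}.

In (3), the map $\Psi$ is injective by \eqref{eq:kerPsi}. So $y=\Psi(e)$ for a
unique $e$, which lies in $H^1_g(K,T)$. Hence $H_y=H_e$ is unique and dualizable.
By injectivity again, $y\in\im(I_H)$ if and only if $e\in\im(\kappa)$. Now apply
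Lemma \ref{lem:rigid}.
\end{proof}

\subsection{The conjugate uniformization of abeloid varieties}
Let $A$ be an abeloid variety. Choose an open subgroup $U\subset A$ which the
logarithm identifies with a closed ball in $\Lie(A)$. Then
$\Ap=\bigcup_n[p]^{-n}(U)$. Since $[p]$ is finite and surjective on $A$, this is
a $p$-divisible rigid analytic group. Its Tate module is $T_p(A)$ and its Lie
algebra is $\Lie(A)$.

\begin{proposition}\label{prop:Adual}
The representation $V_p(A)$ is de Rham, and $\Ap$ is dualizable.
\end{proposition}

\begin{proof}
The first assertion was noted after Theorem \ref{thm:NOS}. For the second, pass
to a finite extension over which $\Lambda$ is split and $E=\GF(\cE)$. Let $H_0$
be the generic fiber of the connected part of $\cE[p^\infty]$. The map
$H_0\to\Ap$ induced by $E\to A$ is an isomorphism on Lie algebras and is
injective on Tate modules. The quotient $T_p(A)/T_p(H_0)$ is an extension of
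$\Lambda\otimes\Z_p$ by the Tate module of the \'etale part of $\cE[p^\infty]$.
Both are unramified, so they become trivial after tensoring with $C$. As $H_0$ is
dualizable by Tate's theorem, $(**)$ applies to $\Ap$.
\end{proof}

Thus Theorem \ref{thm:unif} applies to $H=\Ap$ and gives parts (2)--(4) of
Theorem \ref{intro:unif}. It remains to prove part (1), which for abelian
varieties is due to Fontaine \cite[\S1.1]{Fon03}.

\begin{proposition}\label{prop:fontaine}
Suppose $[K:\Q_p]<\infty$. Then addition is a $\Gamma_K$-equivariant isomorphism
of topological groups $A[p'](\Kb)\oplus\Ap(C)\to A(C)$, where the first summand
is discrete. Taking invariants gives $A(K)=A[p'](K)\oplus\Ap(K)$.
\end{proposition}

\begin{proof}
Put $H=\Ap$. Locally $A$ is \'etale over an affine space, so $A(\Kb)$ is dense in
$A(C)$ by the inverse function theorem. Let $x\in A(C)$. The open coset $x+H(C)$
then meets $A(L)$ for some finite extension $L/K$. The group $A(L)$ is compact,
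so its open subgroup $H(L)$ has finite index. Hence $Np^rx\in H(C)$ for some
$r\ge0$ and some $N$ prime to $p$. As $[p]^{-1}(H)=H$, we get $Nx\in H(C)$.

Multiplication by $N$ is bijective on the $\Z_p$-module $H(C)$. So $Nx=Nh$ for
some $h\in H(C)$, and $x-h\in A[N](C)=A[N](\Kb)$. For the same reason $H(C)$ has
no prime-to-$p$ torsion. Thus addition is an equivariant bijection. It is a
homeomorphism because $H(C)$ is open in $A(C)$.
\end{proof}

\begin{thebibliography}{FvdP04}

\bibitem[BK90]{BK90} S. Bloch and K. Kato, \emph{$L$-functions and Tamagawa
numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990.

\bibitem[BL91]{BL91} S. Bosch and W. L\"utkebohmert, \emph{Degenerating abelian
varieties}, Topology 30 (1991).

\bibitem[BS95]{BS95} S. Bosch and K. Schl\"oter, \emph{N\'eron models in the
setting of formal and rigid geometry}, Math. Ann. 301 (1995).

\bibitem[BT84]{BT84} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un
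corps local II}, Publ. Math. IH\'ES 60 (1984).

\bibitem[BWZ23]{BWZ23} A. Bertapelle, S. Wang and H. Zhao, \emph{Log
$p$-divisible groups and semi-stable representations}, preprint, 2023.

\bibitem[BX96]{BX96} S. Bosch and X. Xarles, \emph{Component groups of N\'eron
models via rigid uniformization}, Math. Ann. 306 (1996).

\bibitem[CF00]{CF00} P. Colmez and J.-M. Fontaine, \emph{Construction des
repr\'esentations $p$-adiques semi-stables}, Invent. Math. 140 (2000).

\bibitem[CI99]{CI99} R. Coleman and A. Iovita, \emph{The Frobenius and monodromy
operators for curves and abelian varieties}, Duke Math. J. 97 (1999).

\bibitem[Far19]{Far19} L. Fargues, \emph{Groupes analytiques rigides
$p$-divisibles}, Math. Ann. 374 (2019).

\bibitem[Far23]{Far23} L. Fargues, \emph{Groupes analytiques rigides
$p$-divisibles II}, arXiv:1901.08272.

\bibitem[Fon79]{Fon79} J.-M. Fontaine, \emph{Modules galoisiens, modules
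filtr\'es et anneaux de Barsotti--Tate}, Ast\'erisque 65 (1979).

\bibitem[Fon82]{Fon82} J.-M. Fontaine, \emph{Sur certains types de
repr\'esentations $p$-adiques du groupe de Galois d'un corps local; construction
d'un anneau de Barsotti--Tate}, Ann. of Math. 115 (1982).

\bibitem[Fon94]{Fon94} J.-M. Fontaine, \emph{Le corps des p\'eriodes
$p$-adiques} and \emph{Repr\'esentations $p$-adiques semi-stables},
Ast\'erisque 223 (1994).

\bibitem[Fon03]{Fon03} J.-M. Fontaine, \emph{Presque $C_p$-repr\'esentations},
Doc. Math., Extra Volume Kato (2003).

\bibitem[FvdP04]{FvdP04} J. Fresnel and M. van der Put, \emph{Rigid analytic
geometry and its applications}, Birkh\"auser, 2004.

\bibitem[Ger26]{Ger26} L. Gerth, \emph{A Dieudonn\'e theory for analytic
$p$-divisible groups and applications to Shimura varieties}, arXiv:2602.05764.

\bibitem[HMW24]{HMW24} S. Howe, J. S. Morrow and P. Wear, \emph{The conjugate
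uniformization via 1-motives}, arXiv:2208.10551.

\bibitem[IMZ22]{IMZ22} A. Iovita, J. S. Morrow and A. Zaharescu, \emph{On
$p$-adic uniformization of abelian varieties with good reduction},
arXiv:2107.09165.

\bibitem[KKN08]{KKN08} T. Kajiwara, K. Kato and C. Nakayama, \emph{Logarithmic
abelian varieties}, Nagoya Math. J. 189 (2008).

\bibitem[L\"ut95]{Lut95} W. L\"utkebohmert, \emph{The structure of proper rigid
groups}, J. Reine Angew. Math. 468 (1995).

\bibitem[L\"ut16]{Lut16} W. L\"utkebohmert, \emph{Rigid geometry of curves and
their Jacobians}, Springer, 2016.

\bibitem[Moh26]{Moh26} M. Mohajer, \emph{Semistable 1-motives: monodromy,
explicit periods, and local duality}, arXiv:2611.17685.

\bibitem[NSZ26]{NSZ26} K.-H. Nguyen-Dang, X. Shen and H. Zhao, \emph{Rigid
analytic 1-motives and conjugate uniformization of abeloid varieties},
arXiv:2608.25424.

\bibitem[Pon20]{Pon20} G. Ponsinet, \emph{Universal norms and the
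Fargues--Fontaine curve}, arXiv:2010.02292.

\bibitem[Ray94]{Ray94} M. Raynaud, \emph{1-motifs et monodromie
g\'eom\'etrique}, Ast\'erisque 223 (1994).

\bibitem[ST68]{ST68} J.-P. Serre and J. Tate, \emph{Good reduction of abelian
varieties}, Ann. of Math. 88 (1968).

\bibitem[Tat67]{Tat67} J. Tate, \emph{$p$-divisible groups}, Proc. Conf. Local
Fields (Driebergen, 1966), Springer, 1967.

\bibitem[Zha19]{Zha19} H. Zhao, \emph{Extending tamely ramified strict 1-motives
into k\'et log 1-motives}, arXiv:1909.01046.

\end{thebibliography}

\end{document}
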